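\documentclass[a4paper,UKenglish]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Cut}{\texttt{Cut}}
\newcommand{\MaxCut}{\texttt{Max-Cut}}

\title{Majority Cuts in Weighted Random Intersection Graphs\\ without Normal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ vertices picks each of $m$ labels independently with probability $p$, and that a pair of vertices is weighted by the number of labels it shares. Nikoletseas, Raptopoulos and Spirakis showed that, for $m=n$, $p=c/n$ and large $c$, a majority algorithm beats a random cut by a factor $1+\beta$, where $\beta\ge\sqrt{16/(27\pi c^3)}-o(1)$. We give a short elementary proof. One fourth moment computation replaces their domination argument and normal approximation. It yields the larger value $\beta=1/(2c^{3/2})$ for every $c\ge20$, and it bounds the weight of the cut itself, with high probability, as well as its expectation. We also give short proofs of their theorems on concentration, random cuts and weak bipartization. Finally, one additional union bound shows that the true order of $\beta$ is $1/c$.
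\end{abstract}

\section{Introduction}

In \textsc{Weighted Max Cut} one colors the vertices of a weighted graph with two colors, aiming to maximize the total weight of the bichromatic edges. A uniformly random coloring collects half of the weight on average, so algorithms for random inputs are naturally measured by what they gain over it. For sparse Erd\H{o}s--R\'enyi graphs, Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS} analyzed the rule that colors the vertices one at a time, each against the majority of its colored neighbors. Nikoletseas, Raptopoulos and Spirakis \cite{NRS} carried this rule over to the following weighted form of the model of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS}.

\begin{definition}[Weighted random intersection graph]
Let $\R$ be an $m\times n$ matrix with independent Bernoulli$(p)$ entries. Rows are called labels and columns are called vertices. The graph $G\sim\overline{\mathcal G}_{n,m,p}$ gives each pair of distinct vertices $i,j$ the weight $w_{ij}=[\R^T\R]_{i,j}$.
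\end{definition}

The majority rule is harder to analyze in this model, because the edges at a new vertex are dependent. What the vertex gains is the absolute value of a sum of Bernoulli variables whose coefficients were produced by the algorithm. The proof in \cite{NRS}, which is the only one we know of, handles this sum in three stages. It reduces to the case where the positive and negative coefficients balance. It then splits the coefficients into units, obtaining a difference of two binomials. Finally it compares that difference with a Gaussian through the Berry--Esseen theorem, letting $c\to\infty$.

The rows of $\R$ also form a random set system, and \cite{NRS} relates maximum cuts of $G$ to colorings of minimum discrepancy by means of a weak bipartization algorithm. For the discrepancy of such systems see Altschuler and Niles-Weed \cite{AN} and MacRury, Masa\v{r}\'ik, Pai and P\'erez-Gim\'enez \cite{MMPP}.

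\subsection{Our Contribution}

We take the analysis of the majority algorithm, which has the longest proof in \cite{NRS}, to be the main theorem of that paper. We reprove it in a stronger form as Theorem~\ref{thm:main}. All three stages above are replaced by Lemma~\ref{lem:key}. The idea is to subtract an independent copy of the sum first. After that the signs of the coefficients are irrelevant, shrinking the coefficients can only lower the expected absolute value, and two moments suffice to bound it.

From \cite{NRS} we keep the exposure of one vertex at a time, and the observation that a label of odd size cannot be balanced. The ingredients of Lemma~\ref{lem:key} are classical: symmetrization, contraction (see \cite{LT}) and the fourth moment method (see Berger \cite{B}). Sharp inequalities of a related kind appear in \cite{HT}, but we do not need them.

So that the other four theorems of \cite{NRS} are covered too, we prove them in Section~\ref{sec:conc} and subsection~\ref{sec:bip}, where we also make the stopping rule of weak bipartization precise. The proof of the main theorem, in subsection~\ref{sec:maj}, relies only on Section~\ref{sec:prelim}. The Appendix improves the gain from order $c^{-3/2}$ to the optimal order $c^{-1}$.

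\section{Notation and preliminary results}\label{sec:prelim}

We write whp for ``with probability $1-o(1)$ as $n\to\infty$''. When $p=c/n$, the number $c$ is fixed, implied constants may depend on it, and $n$ is large.

Let $\br_t$ be column $t$ of $\R$, and let $L_\ell=\{t:\R_{\ell,t}=1\}$. The total weight of $G$ is $W=\sum_{i<t}w_{it}=\sum_\ell\binom{|L_\ell|}{2}$. A random cut thus has expected weight $\E W/2=n(n-1)mp^2/4$. For a coloring $\x\in\{\pm1\}^n$, the \emph{imbalance} of label $\ell$ is $|[\R\x]_\ell|$, and the \emph{discrepancy} of $\x$ is $\|\R\x\|_\infty$. Counting the cut first by pairs and then by labels gives
\begin{align}
\Cut(G,\x)&=\frac W2-\frac12\sum_{i<t}w_{it}x_ix_t \label{eq:pairs}\\
&=\frac14\sum_\ell|L_\ell|^2-\frac14\|\R\x\|_2^2. \label{eq:labels}
\end{align}
The maximum over $\x$ is denoted by $\MaxCut(G)$.

Let $d_t=\sum_{i\ne t}w_{it}$. Vertex $t$ has $J\sim\mathcal B(m,p)$ labels, and given $J$ we have $d_t\sim\mathcal B((n-1)J,p)$. A binomial variable with mean $\nu$ has second moment at most $\nu+\nu^2$, so
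\begin{equation}\label{eq:deg}
\E d_t^2\le nmp^2+n^2mp^3+n^2m^2p^4 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $\br\in\{0,1\}^m$ have independent Bernoulli$(p)$ entries, and let $\ba\in\mathbb R^m$ have at least $k$ entries of absolute value at least $1$. Then, with $\mu=2p(1-p)k$,
\[
\E|\langle\ba,\br\rangle|\ge\frac{\mu}{2\sqrt{3\mu+1}} .
\]
\end{lemma}

\begin{proof}
Let $\mathbf Y=\br-\br'$, where $\br'$ is an independent copy of $\br$. The triangle inequality gives $2\E|\langle\ba,\br\rangle|\ge\E|\langle\ba,\mathbf Y\rangle|$. The $Y_\ell$ are independent and symmetric, so the right side is an even convex function of each $a_\ell$, and hence is nondecreasing in $|a_\ell|$. It is therefore at least $\E|S|$, where $S=Y_1+\dots+Y_k$. Since $\E Y_\ell^2=\E Y_\ell^4=2p(1-p)$, we have $\E S^2=\mu$ and $\E S^4\le\mu+3\mu^2$. H\"older's inequality $(\E S^2)^3\le(\E|S|)^2\,\E S^4$ completes the proof.
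\end{proof}

\section{Concentration of the maximum cut}\label{sec:conc}

As in \cite{NRS}, we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, though we apply it to whole columns. It states that if $f$ is a function of $n$ independent variables, and $f_t$ is any function of all of them but the $t$-th, then $\operatorname{Var}f\le\sum_t\E(f-f_t)^2$.

\begin{theorem}\label{thm:conc}
Let $G\sim\overline{\mathcal G}_{n,m,p}$ with $p=\Omega(1/\sqrt{nm})$. Then whp $\MaxCut(G)=(1+o(1))\,\E\,\MaxCut(G)$.
\end{theorem}

\begin{proof}
Put $f=\MaxCut(G)$ and $f_t=\MaxCut(G-t)$. Then $0\le f-f_t\le d_t$ and $\E f\ge n(n-1)mp^2/4$. By \eqref{eq:deg},
\[
\frac{\operatorname{Var}f}{(\E f)^2}=O\Bigl(\frac1{n^2mp^2}+\frac1{nmp}+\frac1n\Bigr)=o(1),
\]
and Chebyshev's inequality applies.
\end{proof}

\subsection{Random cuts when labels are few}

\begin{theorem}
Let $G\sim\overline{\mathcal G}_{n,m,p}$ with $np\to\infty$, as is the case when $m=n^\alpha$, $\alpha<1$ and $p=\Omega(1/\sqrt{nm})$. For uniformly random $\x$, whp $\Cut(G,\x)=(1-o(1))\MaxCut(G)$.
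\end{theorem}

\begin{proof}
By \eqref{eq:labels}, $\MaxCut(G)-\Cut(G,\x)\le\|\R\x\|_2^2/4$. The right side has mean $nmp/4$, so by Markov's inequality it is $o(n^2mp^2)$ whp. By Theorem~\ref{thm:conc}, $\MaxCut(G)=\Omega(n^2mp^2)$ whp.
\end{proof}

\section{Algorithmic results}

From now on $m=n$ and $p=c/n$. A random cut then has expected weight $c^2(n-1)/4$.

\subsection{The Majority Cut Algorithm}\label{sec:maj}

The following is the algorithm of \cite{NRS}. The order of the vertices is fixed independently of $\R$.

\begin{algorithm}[H]
\caption{Majority Cut}\label{alg:maj}
\For{$t=1$ \KwTo $n$}{
$Z_t\leftarrow\sum_{i<t}w_{it}x_i$\;
\lIf{$t\le\epsilon n$}{choose $x_t\in\{\pm1\}$ by a fair coin}
\lElse{set $x_t=-1$ if $Z_t\ge0$, and $x_t=+1$ otherwise}
}
\Return{$\x$}\;
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
Let $G\sim\overline{\mathcal G}_{n,n,c/n}$ with $c\ge20$, and let $0\le\epsilon\le1/10$. Whp over $\R$ and the coins, the output of Algorithm~\ref{alg:maj} satisfies
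\[
\Cut(G,\x)\ge\Bigl(1+\frac1{2c^{3/2}}\Bigr)\frac{c^2n}{4}.
\]
Moreover, whp over $\R$, the expected weight $\E[\Cut(G,\x)\mid\R]$ satisfies the same bound.
\end{theorem}

Since $\sqrt{16/(27\pi)}=0.434\ldots<1/2$, this contains the theorem of \cite{NRS}, in which $c$ is large and $\epsilon\to0$.

\begin{proof}
Put $X_t=-x_tZ_t$, so that \eqref{eq:pairs} reads $\Cut(G,\x)=\frac12(W+\sum_tX_t)$. Let $g_t$ be the conditional expectation of $X_t$ given the past, that is, given $(\br_i,x_i)_{i<t}$. We have $g_t=0$ for $t\le\epsilon n$, and $X_t=|Z_t|$ for all later $t$. In particular $g_t\ge0$ always.

\emph{The gain of one vertex.} Let $t\ge n/10+1$, and write $Z_t=\langle\bs_t,\br_t\rangle$ with $\bs_t=\sum_{i<t}x_i\br_i$. Whatever the colors are, $\bs_t\equiv\sum_{i<t}\br_i\pmod 2$. So the entries of $\bs_t$ are odd independently, each with probability
\[
\tfrac12\bigl(1-(1-2p)^{t-1}\bigr)\ge\tfrac12(1-e^{-4})>0.49 .
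\]
By the Chernoff bound and a union bound, whp for all such $t$ the vector $\bs_t$ has at least $0.48n$ odd entries. Now $\bs_t$ is determined by the past, while $\br_t$ is independent of it. Hence Lemma~\ref{lem:key} applies, with $\mu\ge0.95c$. Its bound increases with $\mu$, and $2.85c+1\le2.9c$, so whp
\begin{equation}\label{eq:gain}
g_t\ge\frac{0.95c}{2\sqrt{2.9c}}\ge0.278\sqrt c\qquad\text{for all }t\ge n/10+1 .
\end{equation}

\emph{Summing the gains.} The martingale differences $X_t-g_t$ are uncorrelated, and $\E(X_t-g_t)^2\le\E d_t^2=O(1)$ by \eqref{eq:deg}. So their sum has variance $O(n)$. The same holds for $W$, which is a sum of $n$ independent terms of bounded variance. By Chebyshev's inequality and \eqref{eq:gain}, whp
\begin{equation}\label{eq:total}
\Cut(G,\x)\ge\frac{\E W}2+\frac12\sum_tg_t-n^{2/3}\ge\frac{c^2n}4+0.1251\sqrt c\,n-O(n^{2/3}).
\end{equation}
As $0.1251>1/8$, the first claim follows. By Markov's inequality, whp over $\R$ the conditional probability of \eqref{eq:total} given $\R$ is $1-o(1)$. Cuts are nonnegative, so the second claim follows as well.
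\end{proof}

\subsection{Weak bipartization}\label{sec:bip}

Call a label \emph{strong} if $|L_\ell|\ge3$. Let $G_0$ be the multigraph with one edge $L_\ell$ for each label of size two. The algorithm of \cite{NRS} keeps a maximal matching $M_\ell$ of the clique on each $L_\ell$. Let $H$ be the union of these matchings, in which parallel edges are kept and every edge remembers its label. Note that $G_0\subseteq H$, and that two parallel edges form a cycle.

\begin{algorithm}[H]
\caption{Weak Bipartization}\label{alg:bip}
choose every $M_\ell$ uniformly at random\;
\While{some odd cycle of $H$ has an edge with a strong label $\ell$}{
choose $M_\ell$ afresh, uniformly at random\;
}
\Return{$H$}\;
\end{algorithm}

Our stopping rule is the output specification of \cite{NRS}: all odd cycles of $H$ lie in $G_0$. Their optimality proof starts from this property.\footnote{The loop in \cite{NRS} tests only cycles with distinct labels, which does not always ensure the specification. For example, take the label $\{1,2,3,4\}$, matched as $12,34$, and the labels $\{2,3\},\{4,5\},\{5,1\}$. For $c<1$ the two tests agree whp, because by Lemma~\ref{lem:uni}(b) both can detect only the unique cycle of a component of $B$. For $c\ge1$ we make no claim about the weaker test.}

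Let $B$ be the bipartite graph that joins each label $\ell$ to the vertices of $L_\ell$. One standard count for subcritical random graphs (see \cite[Chapter 5]{JLR}) replaces the enumerations of overlapping vertex-label sequences in \cite{NRS}.

\begin{lemma}\label{lem:uni}
(a) For every $c>0$, whp each component of $G_0$ has at most one cycle.
(b) For $c<1$, whp each component of $B$ has at most one cycle.
\end{lemma}

\begin{proof}
A component with two cycles contains either three internally disjoint paths with common ends, or two cycles joined by a path, possibly of length zero. Each of these consists of a path on some number $k$ of nodes and two more edges among those nodes. For $G_0$, choose the path, the two pairs and $k+1$ distinct labels. The expected number of such subgraphs is at most
\[
\sum_k n^k\,k^4\,n^{k+1}\bigl(p^2(1-p)^{n-2}\bigr)^{k+1}=\frac1n\sum_kk^4\bigl(c^2(1-p)^{n-2}\bigr)^{k+1}=O(1/n),
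\]
because $c^2(1-p)^{n-2}\to c^2e^{-c}\le4e^{-2}<1$. For $B$ it is at most $\sum_k2n^kk^4p^{k+1}=\frac2n\sum_kk^4c^{k+1}$, which is $O(1/n)$ when $c<1$.
\end{proof}

The next argument is that of \cite{NRS}, in condensed form.

\begin{theorem}\label{thm:opt}
Let $G\sim\overline{\mathcal G}_{n,n,c/n}$ with $c>0$. Whp over $\R$, any output of Algorithm~\ref{alg:bip} yields, in linear time, a coloring that has both minimum discrepancy and maximum cut weight.
\end{theorem}

\begin{proof}
The odd cycles of the output $H$ are those of $G_0$, which are disjoint by Lemma~\ref{lem:uni}(a). Delete one edge from each, and let $\x$ be a proper $2$-coloring of what remains of $H$. Labels of odd size then have imbalance $1$, the deleted labels have imbalance at most $2$, and all others have imbalance $0$. Under any coloring, labels of odd size have imbalance at least $1$, and each odd cycle of $G_0$ contains a label of imbalance $2$. Hence $\x$ minimizes both $\|\R\x\|_\infty$ and $\|\R\x\|_2$. By \eqref{eq:labels} it gives a maximum cut.
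\end{proof}

\begin{theorem}
Let $G\sim\overline{\mathcal G}_{n,n,c/n}$ with $0<c<1$. Whp over $\R$ and the random matchings, Algorithm~\ref{alg:bip} stops in time $O\bigl((n+\sum_\ell|L_\ell|)\log n\bigr)$.
\end{theorem}

\begin{proof}
Condition on the event of Lemma~\ref{lem:uni}(b). In a cycle of $H$, replace each edge $uv\in M_\ell$ by the path $u,\ell,v$. Since the $M_\ell$ are matchings, this gives a closed walk in $B$ with no repeated edge. Such a walk must be the unique cycle of its component. So each cycle of $B$ accounts for just one possible cycle of $H$, and there are no others. In particular, one graph search performs an iteration in time $O(n+\sum_\ell|L_\ell|)$.

A given pair in a strong label is matched with probability $1/(|L_\ell|-1)$ if $|L_\ell|$ is even, and $1/|L_\ell|$ if it is odd. Both are at most $1/3$. Thus an iteration destroys its cycle with probability at least $2/3$, after which that component of $B$ is never touched again. The expected number of cycles of $B$ is $O\bigl(\sum_{k\ge2}(np)^{2k}\bigr)=O(1)$, and hence so is the expected number of iterations. By Markov's inequality, whp there are at most $\log n$ of them.
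\end{proof}

\section{Discussion and some open problems}

Parity shows only that many entries of $\bs_t$ have absolute value at least $1$. In fact many have absolute value $\Omega(\sqrt c)$. Using this in the same proof determines the order of the gain (see Appendix~\ref{app}).

\begin{theorem}\label{thm:order}
Under the assumptions of Theorem~\ref{thm:main}, whp
\[
\Bigl(1+\frac1{400c}\Bigr)\frac{c^2n}4\le\Cut(G,\x)\le\MaxCut(G)\le\Bigl(1+\frac1c+o(1)\Bigr)\frac{c^2n}4 .
\]
\end{theorem}

We have not tried to optimize the constant $1/400$, and we leave open its best value as $c\to\infty$.

It is conjectured in \cite{NRS} that weak bipartization stops in polynomial time for every constant $c$. With the stopping rule used here, this fails for $c\ge9\cdot10^4$. Indeed, the coloring of Theorem~\ref{thm:opt} has discrepancy at most $2$, whereas by Lemma~\ref{lem:large} below whp every coloring has discrepancy at least $3$. It would be interesting to find the range of $c$ in which the algorithm does stop.

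\appendix
\section{Proof of Theorem~\ref{thm:order}}\label{app}

We use a first moment argument of the kind that is customary for discrepancy lower bounds \cite{AN,MMPP}.

\begin{lemma}\label{lem:large}
Let $c\ge10^4$ and $h=\lfloor\sqrt c/100\rfloor$. Whp, for all $n/10\le t\le n$ and all $\x\in\{\pm1\}^t$, at least $n/2$ entries of $\sum_{i\le t}x_i\br_i$ have absolute value at least $h$.
\end{lemma}

\begin{proof}
Fix $t$ and $\x$. For $|\theta|\le\pi$ we have
\[
|1-p+pe^{\pm\mathrm i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)\le e^{-4p(1-p)\theta^2/\pi^2}.
\]
By Fourier inversion, an entry equals any given integer with probability at most
\[
\frac1{2\pi}\int_{-\infty}^{\infty}e^{-2tp(1-p)\theta^2/\pi^2}\,d\theta=\sqrt{\frac{\pi}{8tp(1-p)}}\le\frac2{\sqrt c}.
\]
So its absolute value is below $h$ with probability at most $4h/\sqrt c\le1/25$. The entries are independent, so this happens for more than $n/2$ of them with probability at most $2^n25^{-n/2}=(2/5)^n$. There are fewer than $2^{n+1}$ pairs $(t,\x)$, and a union bound finishes the proof.
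\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Chebyshev's inequality, whp $\sum_\ell|L_\ell|^2=(c^2+c+o(1))n$, so the upper bound follows from \eqref{eq:labels}.

For $c\le4\cdot10^4$ the lower bound is implied by Theorem~\ref{thm:main}. For larger $c$, Lemma~\ref{lem:large} lets us apply Lemma~\ref{lem:key} to $\bs_t/h$ in place of $\bs_t$. This multiplies the bound \eqref{eq:gain} by $h\ge\sqrt c/200$. The first inequality of \eqref{eq:total} then gives, whp,
\[
\Cut(G,\x)\ge\frac{c^2n}4+\frac{h\sqrt c\,n}8\ge\frac{c^2n}4+\frac{cn}{1600}. \qedhere
\]
\end{proof}

\end{document}
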